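# Hyperfine-resolved effective theory of $\mu\to e$ conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing predictions for $\mu\to e$ conversion average independently over the spins of the muon and the nucleus. Muonic $^{27}$Al, the atom used by Mu2e and COMET, instead relaxes to its $F=2$ hyperfine level in about 25 ns. We derive the conversion rate from each hyperfine level for any nuclear spin, all multipoles, and all 26 operators of the nonrelativistic effective theory (NRET), and connect it to the Weak Effective Theory (WET). All six elastic nuclear responses then interfere, so that the number of response functions grows from 8 to 21. With published one-body form factors, the rate in aluminum exceeds the spin average by about 40% for axial-vector operators, and changes by $-12\%$ ($+11\%$) for $Z$ exchange with left-handed (right-handed) leptons. The dipole rate drops by 2.8%, more than twice its present nuclear uncertainty. Spin-independent and spin-dependent amplitudes can also cancel, reducing the rate by a factor of about 20.

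## 1 Introduction

The conversion $\mu^-+(A,Z)\to e^-+(A,Z)$ is among the most sensitive tests of charged lepton flavor violation (CLFV). Mu2e and COMET aim to improve the present limits by four orders of magnitude, both with a $^{27}$Al target. Recent reviews can be found in Ref. [1].

The theory has become correspondingly precise. The coherent rate is expressed through the overlap integrals of Ref. [2], which for aluminum are now known to about 1% [3]. Spin-dependent conversion was studied in Refs. [4, 5]. The NRET of Ref. [6] gives the elastic rate in terms of six nuclear responses and two interference terms, and has been extended to inelastic transitions [7]. Haxton, McElvain, Menzo, Rule and Zupan [8] matched it onto the WET through dimension 7, obtaining a tower of effective theories from the UV to the nucleus.

These calculations treat the initial muon and nuclear spins as uncorrelated. That is correct for a spinless nucleus, or when the two hyperfine levels of the $1s$ orbital are populated statistically. Neither condition holds in aluminum. The nucleus has spin $5/2$, and the upper level, $F=3$, decays to the lower one, $F=2$, at the measured rate $41(9)\,\mu{\rm s}^{-1}$ [9]. The muonic atom lives for 864 ns [10], so nearly every conversion starts from $F=2$.

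The analogous effect in ordinary muon capture was pointed out by Bernstein, Lee, Yang and Primakoff [11]. The Auger transitions between the levels were calculated by Winston [12], and a multipole theory of capture from hyperfine states was given by Walecka [13]. The physical idea and the underlying angular momentum coupling are the same here. Elastic conversion, however, has a coherent monopole amplitude with which the spin amplitudes can interfere, and its operator content is unknown. We are not aware of an earlier calculation of its hyperfine dependence.

In this paper we replace the last step of the tower of Ref. [8], the nuclear rate formula, by its hyperfine-resolved form. The earlier formula is recovered as a weighted average of ours.

The paper is organized as follows. In Sec. 2 we give the rate from each level for an arbitrary interaction. Sec. 3 evaluates it in the NRET, and Sec. 4 relates it to the WET. Applications to aluminum follow in Sec. 5, and we conclude in Sec. 6. App. A derives the rate formula, App. B contains intermediate results for the NRET, and App. C lists the numerical inputs.

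## 2 Hyperfine structure of the rate

### 2.1 Level populations

Let $\vec I$ be the spin operator of a nucleus with spin $j>0$, let $\vec\sigma_L$ be the lepton Pauli matrices, and set $n=2j+1$. On the levels $F_\pm=j\pm\frac12$ the operator $\vec\sigma_L\cdot\vec I$ has eigenvalues $\lambda_+=j$ and $\lambda_-=-(j+1)$.

After summing over final spins and electron directions, the rate is a rotationally invariant operator on the initial spins. By Schur's lemma it is a constant $\Gamma_\pm$ on each level, whatever the polarization of the atom. We write

$$
\Gamma_\pm=\bar\Gamma+\frac{\lambda_\pm}{j(j+1)}\,\Gamma_{\rm hf},\qquad 
\bar\Gamma=\frac{(j+1)\Gamma_++j\,\Gamma_-}{2j+1}. \tag{2.1}
$$

The spin average $\bar\Gamma$ is the quantity computed in Refs. [2–8].

Suppose that the levels start with statistical weights and that $F_+$ decays to $F_-$ at a rate $R$. Neglecting the small difference between their capture rates, the conversion rate per surviving atom of age $t$ is

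$$
\Gamma(t)=\Gamma_-+(\bar\Gamma-\Gamma_-)\,e^{-Rt}. \tag{2.2}
$$

In aluminum the mean of $e^{-Rt}$ over the atomic lifetime $\tau$ is $(1+R\tau)^{-1}\approx0.03$, and the delayed measurement windows reduce it further. Mu2e and COMET therefore measure $\Gamma_-$.

### 2.2 Rate formula

Consider a transition to a nuclear state of spin $j'$, with the electron emitted along $\hat q=\hat z$ with helicity $h/2=\pm\frac12$. We normalize the amplitude by $d\Gamma/d\Omega=(K/4\pi)\sum_h\|\mathcal M_h|i\rangle\|^2$, where $K$ is a kinematic constant. It has a part that preserves the lepton spin and a part that flips it,

$$
\mathcal M_h=\langle h|\otimes\mathcal A_h+\langle -h|\otimes\mathcal B_h . \tag{2.3}
$$

Here $\langle\pm|$ act on the muon spin, and $\mathcal A_h$, $\mathcal B_h$ are matrices between the nuclear spin states. Conservation of angular momentum along $\hat z$ gives

$$
\mathcal A_h=\sum_J h^J\alpha_{J}\,T_{J0},\qquad \mathcal B_h=\sum_{J\ge1} h^J\beta_{J}\,T_{J,-h}. \tag{2.4}
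$$

The $T_{JM}$ are spherical tensors with ${\rm Tr}\,T_{JM}^\dagger T_{JM}=n$, whose signs are fixed in App. A. For $j'=j$ they are $\langle jm'|T_{JM}|jm\rangle=\sqrt{2J+1}\,\langle jm\,JM|jm'\rangle$. The coefficients $\alpha_J,\beta_J$ depend on $h$ and vanish unless $|j-j'|\le J\le j+j'$.

For integer $k$ between $\max(1,|j-j'|)$ and $j+j'+1$, define

$$
X_k=\frac{\sqrt k\,\alpha_{k-1}-\sqrt{k-1}\,\beta_{k-1}}{\sqrt{2k-1}},\qquad
Y_k=\frac{\sqrt k\,\alpha_{k}+\sqrt{k+1}\,\beta_{k}}{\sqrt{2k+1}},\qquad
\omega_k=k+\frac{\delta}{k}, \tag{2.5}
$$

where $\delta=j(j+1)-j'(j'+1)$. We show in App. A that the rates from the two levels are

$$
\boxed{\;\Gamma_\pm=\frac K2\sum_{h,k}\big|Z_k^\pm\big|^2,\qquad 
Z_k^\pm=\frac{\sqrt{n\pm\omega_k}\;X_k\pm\sqrt{n\mp\omega_k}\;Y_k}{\sqrt{n\pm1}}\;} \tag{2.6}
$$

whereas the spin average is

$$
\bar\Gamma=\frac K2\sum_{h,J}\big(|\alpha_J|^2+|\beta_J|^2\big). \tag{2.7}
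$$

The $k$-th term of Eq. (2.6) is the rate into the electron partial wave $j_e=k-\frac12$. The derivation uses only rotational invariance, so it holds also with Coulomb distortion and many-body currents.

For elastic conversion $\omega_k=k$, and the $j_e=\frac12$ amplitude is

$$
Z_1^\pm=\alpha_0+\frac{\lambda_\pm}{\sqrt{3j(j+1)}}\big(\alpha_1+\sqrt2\,\beta_1\big). \tag{2.8}
$$

The coherent monopole and the $J=1$ amplitudes thus add before squaring. Equation (2.1) limits the effect to

$$
0\le\Gamma_-/\bar\Gamma\le(2j+1)/j . \tag{2.9}
$$

We will see that dimension-6 operators come close to both limits in aluminum.

## 3 Nonrelativistic effective theory

### 3.1 Helicity amplitudes

We use the operators $\mathcal O_i$ and low-energy constants (LECs) $c_i^N$, $N=p,n$, of Sec. 3.2 of Ref. [8], and the same treatment of the lepton wave functions. Writing $q$ for the effective electron momentum, $E_e$ for the electron energy and $M_T$ for the target mass, we have

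$$
K=\frac{q^2\,|\phi_{1s}^{Z_{\rm eff}}(0)|^2}{2\pi(1+E_e/M_T)},\qquad \xi\equiv\frac q{m_N}. \tag{3.1}
$$

Let $\rho$, $\rho_5$, $\vec S$, $\vec V$ and $\vec\Phi$ be the sums over nucleons of $e^{-i\vec q\cdot\vec r}$ multiplied by $1$, $\vec v_N\cdot\vec\sigma_N$, $\vec\sigma_N$, $\vec v_N$ and $\vec v_N\times\vec\sigma_N$, respectively, with velocities ordered symmetrically. With $\vec\epsilon=\hat x-ih\hat y$,

$$
\langle h|\vec\sigma_L=h\hat z\,\langle h|+\vec\epsilon\,\langle -h|,\qquad i\vec\epsilon\times\hat z=h\vec\epsilon . \tag{3.2}
$$

Inserting these identities in the 16 operators that do not involve the muon velocity gives

$$
\begin{aligned}
\mathcal A_h={}&(c_1+ihc_{11})\rho+(c_7+ihc_{14})\rho_5+[h(c_4-c_6)+ic_{10}]S_z\\
&+[ic_2+h(c_8-c_{16})]V_z+[ic_3+h(c_{12}-c_{15})]\Phi_z,\\
\mathcal B_h={}&\vec\epsilon\cdot\big[(c_4+hc_9)\vec S+(c_8+hc_5)\vec V+(c_{12}+hc_{13})\vec\Phi\big],
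\end{aligned} \tag{3.3}
$$

where a sum over $N$ is implied. The ten muon-velocity operators add the terms in Eq. (B.4). Together with Eq. (2.6), these expressions determine the elastic and inelastic rates for all 26 operators.

### 3.2 Elastic response functions

Parity and time reversal leave six multipole operators in the ground-state matrix elements of Eq. (3.3) [6]. These are $M_J,\Phi''_J,\tilde\Phi'_J$ for even $J$, and $\Sigma''_J,\Sigma'_J,\Delta_J$ for odd $J$. We use the same symbols for the real numbers $\sqrt{4\pi/n}\,\langle j\|O_J\|j\rangle$. With $\eta_J=(-1)^{\lfloor J/2\rfloor}$, the projection in App. B gives

$$
\begin{aligned}
J\text{ even:}\quad&\alpha_J=\eta_J(\ell_MM_J+\ell_{\Phi''}\Phi''_J), &&\beta_J=\eta_J\,\ell_{\tilde\Phi'}\tilde\Phi'_J,\\
J\text{ odd:}\quad&\alpha_J=\eta_J\,\ell_{\Sigma''}\Sigma''_J, &&\beta_J=\eta_J(\ell_{\Sigma'}\Sigma'_J+\ell_\Delta\Delta_J).
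\end{aligned} \tag{3.4}
$$

The leptonic amplitudes are

$$
\begin{aligned}
\ell_M&=c_1+ihc_{11}, & \ell_{\Phi''}&=-\xi[c_3-ih(c_{12}-c_{15})], & \ell_{\tilde\Phi'}&=i\xi(c_{13}+hc_{12}),\\
\ell_{\Sigma''}&=c_4-c_6+ihc_{10}, & \ell_{\Sigma'}&=c_4+hc_9, & \ell_\Delta&=-\xi(c_5+hc_8).
\end{aligned} \tag{3.5}
$$

Let $z^\pm_{k}(O,N)$ be the real coefficient of $\ell_O^N$ in $Z_k^\pm$. The rate then factorizes into particle and nuclear physics,

$$
\begin{gathered}
\Gamma_\pm=K\sum_{O,O'}\sum_{N,N'}R_{OO'}^{NN'}\,W_{OO'}^{NN'}(\pm),\\
R_{OO'}^{NN'}=\frac12\sum_h{\rm Re}\,\ell_O^N\ell_{O'}^{N'*},\qquad 
W_{OO'}^{NN'}(\pm)=\sum_kz^\pm_k(O,N)\,z^\pm_k(O',N').
\end{gathered} \tag{3.6}
$$

As a check, inserting Eq. (3.4) in Eq. (2.7) reproduces the rate formula of Ref. [8], including the signs of its $\Phi''M$ and $\Delta\Sigma'$ terms.

Several consequences can be read from the explicit form of $\Gamma_{\rm hf}$ in Eq. (A.4):

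- All 15 pairs of distinct responses interfere, while only two pairs do in $\bar\Gamma$. There are 21 response functions in place of 8.
- The matrix $R$ is the Gram matrix of twelve vectors $(\ell_O^N|_{h=+},\ell_O^N|_{h=-})\in\mathbb C^2=\mathbb R^4$. It fixes them up to a common $O(4)$ transformation, and so contains $48-6=42$ independent real parameters. The blocks that enter $\bar\Gamma$ contain $10+10+3+3=26$.
- A purely transverse spin or orbital coupling gives $\Gamma_-/\bar\Gamma=1+1/(2j)$, independently of nuclear structure.
- If only $\ell_M$ or only $\ell_{\Sigma''}$ is nonzero, then $\Gamma_\pm=\bar\Gamma$. Pure scalar exchange and the axion-like-particle model of Ref. [8] are unaffected at this order.

## 4 Matching to the weak effective theory

### 4.1 Leptonic amplitudes

The matching of the WET onto the $c_i^N$ does not depend on the atomic state. The results of Sec. 4.3 of Ref. [8], which extend through dimension 7, can therefore be inserted directly in Eq. (3.5). We display the terms through dimension 6. For $m_e=0$ the Wilson coefficients appear in the combinations

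$$
\begin{aligned}
C_D&=-\frac{\alpha_{\rm em}}{\pi q}\big(\hat{\mathcal C}^{(5)}_1-ih\hat{\mathcal C}^{(5)}_2\big), &
C_V^q&=\hat{\mathcal C}^{(6)}_{1,q}+h\hat{\mathcal C}^{(6)}_{2,q}, &
C_A^q&=\hat{\mathcal C}^{(6)}_{4,q}+h\hat{\mathcal C}^{(6)}_{3,q},\\
C_S^q&=\hat{\mathcal C}^{(6)}_{5,q}-ih\hat{\mathcal C}^{(6)}_{6,q}, &
C_P^q&=\hat{\mathcal C}^{(6)}_{8,q}+ih\hat{\mathcal C}^{(6)}_{7,q}, &
C_T^q&=\hat{\mathcal C}^{(6)}_{9,q}-ih\hat{\mathcal C}^{(6)}_{10,q}.
\end{aligned} \tag{4.1}
$$

With a sum over quark flavors implied, and the labels $q/N$ of the nucleon form factors suppressed,

$$
\begin{aligned}
\ell_M&=(C_V^q+Q_qC_D)F_1+C_S^qF_S/m_q-\xi C_T^q(\hat F_{T,0}-\hat F_{T,1}+4\hat F_{T,2}),\\
\ell_{\Sigma'}&=-\tfrac\xi2(C_V^q-Q_qC_D)(F_1+F_2)-C_A^qF_A+2C_T^q\hat F_{T,0},\\
\ell_{\Sigma''}&=-C_A^q\Big(F_A-\frac{\xi m_\mu}{4m_N}F_{P'}\Big)+\tfrac\xi2C_P^qF_P/m_q+2C_T^q\hat F_{T,0},\\
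\ell_\Delta&=\xi(C_V^q-Q_qC_D)F_1,\qquad \ell_{\Phi''}=\ell_{\tilde\Phi'}=2\xi C_T^q\hat F_{T,0}.
\end{aligned} \tag{4.2}
$$

The dipole, vector and tensor operators each generate both $\alpha_0$ and a $J=1$ amplitude. The interference in Eq. (2.8) is thus present even for a single Wilson coefficient.

### 4.2 Overlap integrals

The leading elastic partial wave can also be written with Dirac–Coulomb wave functions, without the effective momentum approximation. For each helicity, the ground-state expectation value of the WET interaction has the form

$$
\bar e\,\big[\gamma^\alpha \mathsf V_\alpha+\gamma^\alpha\gamma_5\mathsf A_\alpha+\mathsf S+i\gamma_5\mathsf P+\sigma^{\alpha\beta}\mathsf T_{\alpha\beta}\big]\,\mu , \tag{4.3}
$$

where the fields include the Wilson coefficients. Only their $J\le1$ parts contribute to $j_e=\frac12$. Parity and time reversal restrict these parts to

$$
\begin{gathered}
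\mathsf V^0=\rho_V,\quad \vec{\mathsf V}=j_V\,\vec I\times\hat r,\quad \mathsf A^0=0,\quad\vec{\mathsf A}=a_\parallel\vec I_\parallel+a_\perp\vec I_\perp,\quad \mathsf S=\rho_S,\quad \mathsf P=p\,\hat r\cdot\vec I,\\
\mathsf T_{0i}=E\,\hat r^i,\qquad \mathsf T_{ik}=-\epsilon_{ikl}\,(B_\parallel\vec I_\parallel+B_\perp\vec I_\perp)^l .
\end{gathered}
$$

Here $\vec I_\parallel=\hat r(\hat r\cdot\vec I)$, $\vec I_\perp=\vec I-\vec I_\parallel$, and all coefficients are functions of $r$.

Write the $\kappa=-1$ lepton wave functions as $(g,\;if\,\vec\sigma_L\cdot\hat r)/\sqrt{4\pi}$. The muon is normalized to unity, and $g_e$ oscillates with asymptotic amplitude $1/(E_er)$. Set $u_\pm=g_eg_\mu\pm f_ef_\mu$ and $w=g_ef_\mu+f_eg_\mu$. Neglecting recoil, App. B gives

$$
\begin{aligned}
\Gamma_F^{(j_e=1/2)}=E_e^2\sum_h\bigg|\int_0^\infty\!r^2dr\,\Big\{&u_+\rho_V+u_-\rho_S-2wE\\
&-\frac{\lambda_F}3\big[w(2j_V+p)+u_+(a_\parallel+4B_\perp)+2u_-(a_\perp+B_\parallel)\big]\Big\}\bigg|^2 .
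\end{aligned} \tag{4.4}
$$

The first line contains the vector, scalar and dipole overlap integrals of Ref. [2]. The second line is their hyperfine correction.

## 5 Sample new physics models

We now specialize to $^{27}$Al and use the form factors in App. C. We keep $\alpha_0$, the spin multipoles with $J=1,3,5$, and $\Delta_1$. Equations (2.1) and (A.4) then give

$$
\Gamma_--\bar\Gamma=\frac K2\sum_h\bigg\{\frac15\sum_J\Big[|\beta_J|^2+2\sqrt{J(J+1)}\,{\rm Re}\,\alpha_J\beta_J^*\Big]-\sqrt{\frac{28}{15}}\;{\rm Re}\,\alpha_0^*\big(\alpha_1+\sqrt2\beta_1\big)\bigg\}. \tag{5.1}
$$

The numbers below are central values for Wilson coefficients at 2 GeV, with one-body currents and without muon-velocity corrections. Their accuracy is discussed in App. C.

### 5.1 Single Wilson coefficients

| Coefficient set to 1 | $\alpha_0$ | $\alpha_1$ | $\beta_1$ | $\Gamma_-/\bar\Gamma$ |
|---|---|---|---|---|
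| $C_D$ | 7.60 | 0 | 0.112 | 0.972 |
| $C_V^u$ | 23.30 | 0 | −0.207 | 1.017 |
| $C_V^d$ | 23.80 | 0 | −0.078 | 1.006 |
| $C_A^u$ | 0 | −0.180 | −0.197 | 1.41 |
| $C_A^d$ | 0 | 0.042 | 0.078 | 1.42 |
| $C_A^s$ | 0 | 0.013 | 0.014 | 1.40 |
| $C_T^u$ | −4.38 | 0.476 | 0.392 | 1.32 |
| $C_T^d$ | −4.56 | −0.102 | −0.039 | 0.95 |

*Table 1. Leading amplitudes in $^{27}$Al, and the factor by which the spin-averaged prediction must be multiplied. The factor is 1 for $C_S^q$ or $C_P^q$ alone.*

The largest changes in Table 1 are for the axial operators. For $C_A^u=1$, the magnitudes of the partial-wave amplitudes are

$$
|Y_1|,\,|X_2|,\,|Y_3|,\,|X_4|,\,|Y_5|,\,|X_6|=0.2647,\ 0.0337,\ 0.0594,\ 0.0068,\ 0.0170,\ 0.0027. \tag{5.2}
$$

Their squares enter $\Gamma_-$ with weights $\frac15(7,4,9,2,11,0)$. This gives $\Gamma_-=0.1060\,K$, compared with $\bar\Gamma=0.0751\,K$. Because $Y_1$ dominates, the ratio is insensitive to nuclear structure. Reducing $\beta_1/\alpha_1$ by 25% lowers it by only about 0.03.

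For photon exchange the hadronic operator is the electromagnetic current, so the shift can be written in terms of electron scattering observables. Let $\mu_A$ be the nuclear moment in nuclear magnetons, and let $F_{\rm ch}$ and $F_{M1}$ be the charge and magnetic dipole form factors, both normalized to 1. Equation (4.2) gives $\alpha_0=ZF_{\rm ch}$ and $\beta_1=\pm\frac\xi2\sqrt{2(j+1)/(3j)}\,\mu_AF_{M1}$. The upper sign applies to $C_D=1$, and the lower sign to the charge-radius operator, $C_V^q=Q_q$. To first order in $\beta_1$,

$$
\frac{\Gamma_-}{\bar\Gamma}=1\mp\frac{2(j+1)}{3j}\,\frac{\xi\mu_A}{Z}\,\frac{F_{M1}}{F_{\rm ch}}\;=\;1\mp0.0309\,\frac{F_{M1}}{F_{\rm ch}}\quad\text{for }^{27}{\rm Al}. \tag{5.3}
$$

Our inputs give $F_{M1}/F_{\rm ch}=0.92$, and hence a shift of $\mp2.8\%$. By comparison, the dipole overlap integral $D=0.0359(2)$ [3] implies a 1.1% uncertainty on the rate. The two photonic operators move apart by almost 6% in aluminum and not at all in a spinless target. This is comparable to the 5% precision needed to distinguish operators with two light nuclei [14].

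### 5.2 $Z$ exchange and leptoquarks

A flavor-violating $Z$ coupling to leptons of chirality $x=\pm1$ produces electrons with $h=x$. Up to a common factor, $C_V^q=T_3^q-2Q_q\sin^2\theta_W$ and $C_A^q=-xT_3^q$. For $\sin^2\theta_W=0.231$, Table 1 gives $\alpha_0=-3.76$, $\alpha_1=0.118\,x$ and $\beta_1=0.144\,x-0.013$, so that

$$
\Gamma_-/\bar\Gamma=0.88\quad(\text{left-handed}),\qquad \Gamma_-/\bar\Gamma=1.11\quad(\text{right-handed}). \tag{5.4}
$$

The spin-averaged rates for the two chiralities agree to better than 0.1%, whereas the $F=2$ rates differ by 26%.

Tree-level leptoquark exchange generates chiral operators $(\bar e\gamma^\alpha P_x\mu)(\bar u\gamma_\alpha P_yu)$, with $P_\pm=(1\pm\gamma_5)/2$. For these $C_A^u=xy\,C_V^u$. Equal chiralities give $\Gamma_-/\bar\Gamma=1.044$. Opposite chiralities, as generated by the $R_2$ leptoquark of Ref. [8] with only $y_2^{RL}$ nonzero, give $0.990$. The two spin-averaged rates differ by only 0.03%.

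### 5.3 Cancellations

In $\bar\Gamma$ a scalar and an axial operator contribute separate positive terms, so a null result bounds each of them individually. In $\Gamma_-$ they can cancel.

Take $C_A^u=1$ and add a scalar coupling with $\alpha_0=\sqrt{7/5}\,Y_1=-0.313$. Then $Z_1^-=0$, and Eq. (5.2) gives

$$
\Gamma_-=0.0079\,K,\qquad\bar\Gamma=0.173\,K,\qquad \Gamma_-/\bar\Gamma=0.046 . \tag{5.5}
$$

The omitted charge multipoles do not remove the cancellation. If their norm is at most $0.06|\alpha_0|$, as estimated in App. C, the triangle inequality applied to Eq. (2.6) shows that they change $\sqrt{\Gamma_-/K}$ by at most 0.019. The ratio then stays between about 0.03 and 0.07.

When the scalar coupling is left free, the aluminum bound on $C_A^u$ is therefore weaker than the spin-averaged one by a factor $\sqrt{0.0751/0.0079}\approx3$. In the other direction, $\alpha_0=-\sqrt{5/7}\,Y_1$ gives $\Gamma_-/\bar\Gamma=2.37$, close to the limit $12/5$ in Eq. (2.9).

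For $j=\frac12$ the cancellation can be complete, since Eq. (2.6) reduces to $\Gamma_-=\frac K2\sum_h|\alpha_0-\alpha_1-\sqrt2\beta_1|^2$. An example is $^{19}$F. Its slower relaxation, $R=5.6(2)\,\mu{\rm s}^{-1}$ [15], would in principle allow both hyperfine rates to be extracted from the time spectrum in Eq. (2.2).

### 5.4 Inelastic conversion

Ref. [7] proposed to use transitions to low-lying states of $^{27}$Al to identify the CLFV operator. Table 2 lists the factors that Eq. (2.6) assigns to a pure $J=1$ transition.

| Final state | Longitudinal, $\beta_1=0$ | Transverse, $\alpha_1=0$ | Gamow–Teller, $\beta_1=\sqrt2\alpha_1$ |
|---|---|---|---|
| $5/2^+$ (ground state) | 1 | 6/5 | 7/5 |
| $3/2^+$ (1.015 MeV) | 1 | 17/10 | 12/5 |
| $7/2^+$ (2.212 MeV) | 1 | 1/2 | 0 |

*Table 2. The ratio $\Gamma_-/\bar\Gamma$ for pure $J=1$ transitions in $^{27}$Al.*

The zero is a selection rule: $j'=7/2$ and $j_e=1/2$ cannot couple to $F=2$. The spectra predicted for pure scalar or pseudoscalar exchange are unchanged, while those for transverse spin couplings must be revised. Higher multipoles are not negligible in these transitions. Equation (2.6) includes them, but their evaluation needs transition density matrices, and we have not carried it out.

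## 6 Conclusions

Mu2e and COMET will search for conversion from the $F=2$ level of muonic aluminum. We have derived the corresponding rate, Eq. (2.6), for an arbitrary interaction, and expressed it through the NRET and WET coefficients. It involves the same nuclear multipoles as the spin-averaged rate, together with their relative signs. Existing calculations can therefore be corrected without new many-body input.

The correction is about 40% for axial operators, about 10% for $Z$ exchange, and 3% for photon exchange. With scalar and axial operators together, the ratio to the spin average ranges from about 0.05 to 2.4. Global fits, and comparisons of aluminum with spinless targets, should use $\Gamma_-$.

## A Derivation of the rate formula

Define $(X,Y)={\rm Tr}(X^\dagger Y)/n$, so that the $T_{JM}$ are orthonormal. By Eq. (2.1), $\bar\Gamma$ and $\Gamma_{\rm hf}$ are the traces of the rate operator with $1$ and with $\vec\sigma_L\cdot\vec I$, divided by $2n$. Every electron direction contributes equally to these traces, so we may take $\hat q=\hat z$.

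Using $\vec\sigma_L\cdot\vec I=\sigma_{Lz}I_z+|+\rangle\langle-|I_-+|-\rangle\langle+|I_+$ with Eq. (2.3), we find

$$
\begin{aligned}
\bar\Gamma&=\frac K2\sum_h\big[(\mathcal A_h,\mathcal A_h)+(\mathcal B_h,\mathcal B_h)\big],\\
\Gamma_{\rm hf}&=\frac K2\sum_h\big[h(\mathcal A_h,\mathcal A_hI_z)-h(\mathcal B_h,\mathcal B_hI_z)+2\,{\rm Re}(\mathcal B_h,\mathcal A_hI_{-h})\big].
\end{aligned} \tag{A.1}
$$

The first line is Eq. (2.7). A rotation by $\pi$ about $\hat y$ sends $T_{JM}\to(-1)^{J-M}T_{J,-M}$, $I_z\to-I_z$ and $I_+\to-I_-$. Because of the factors $h^J$ in Eq. (2.4), it turns the $h=-1$ term into the same function of $\alpha_J,\beta_J$ as the $h=+1$ term. It is enough to evaluate the latter.

The matrices from spin $j$ to spin $j'$ form the representation $j'\otimes j$, with coupled basis $T_{JM}$. The map $T\mapsto-T\vec I$ is the angular momentum operator of the factor $j$. The standard matrix elements of one angular momentum in a coupled basis [16] give

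$$
\begin{aligned}
(T_{JM},T_{JM}I_z)&=-Md_J, & (T_{JM},T_{J-1,M}I_z)&=\sqrt{J^2-M^2}\,o_J,\\
(T_{J,-1},T_{J0}I_-)&=-\sqrt{J(J+1)}\,d_J, & (T_{J,-1},T_{J-1,0}I_-)&=\sqrt{J(J+1)}\,o_J,\\
&& (T_{J-1,-1},T_{J0}I_-)&=-\sqrt{J(J-1)}\,o_J,
\end{aligned} \tag{A.2}
$$

where, for $J\ge1$,

$$
d_J=\frac{J(J+1)+\delta}{2J(J+1)},\qquad 
o_J^2=\frac{[J^2-(j-j')^2][(j+j'+1)^2-J^2]}{4J^2(4J^2-1)}=\frac{n^2-\omega_J^2}{4(4J^2-1)}. \tag{A.3}
$$

We fix the relative signs of the $T_{J}$ by requiring $o_J\ge0$. For $j'=j$ this agrees with the Clebsch–Gordan form in Sec. 2.2, since $T_{J0}$ is then a polynomial of degree $J$ in $I_z$ with positive leading coefficient.

The terms of Eq. (A.1) that connect $J=k-1$ with $J=k$ are

$$
2o_k\,{\rm Re}\Big[k\,\alpha_{k-1}\alpha_k^*-\sqrt{k^2-1}\,\beta_{k-1}\beta_k^*+\sqrt{k(k+1)}\,\alpha_{k-1}\beta_k^*-\sqrt{k(k-1)}\,\beta_{k-1}\alpha_k^*\Big].
$$

The bracket factorizes as $\sqrt{4k^2-1}\,X_kY_k^*$. Adding the terms diagonal in $J$, we obtain

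$$
\Gamma_{\rm hf}=\frac K2\sum_h\bigg\{-\sum_{J\ge1}d_J\Big[|\beta_J|^2+2\sqrt{J(J+1)}\,{\rm Re}\,\alpha_J\beta_J^*\Big]+\sum_k\sqrt{n^2-\omega_k^2}\;{\rm Re}\,X_kY_k^*\bigg\}. \tag{A.4}
$$

For elastic conversion $d_J=\frac12$.

By Eq. (2.5), the pair $(X_{J+1},Y_J)$ is a rotation of $(\alpha_J,\beta_J)$, and

$$
J|X_{J+1}|^2-(J+1)|Y_J|^2=-|\beta_J|^2-2\sqrt{J(J+1)}\,{\rm Re}\,\alpha_J\beta_J^* .
$$

Also $2Jd_J=\omega_{J+1}-1$ and $2(J+1)d_J=\omega_J+1$. The amplitude $X_1$ occurs only for $j'=j$, where $\omega_1=1$. Therefore $\bar\Gamma=\frac K2\sum_{h,k}(|X_k|^2+|Y_k|^2)$, and

$$
\Gamma_{\rm hf}=\frac K4\sum_{h,k}\Big[(\omega_k-1)|X_k|^2-(\omega_k+1)|Y_k|^2+2\sqrt{n^2-\omega_k^2}\;{\rm Re}\,X_kY_k^*\Big]. \tag{A.5}
$$

In $\Gamma_\pm=\bar\Gamma\pm2\Gamma_{\rm hf}/(n\pm1)$ each term is now a perfect square. This proves Eq. (2.6).

It remains to identify the partial waves. By the Wigner–Eckart theorem, the wave $j_e$ contributes to $(\alpha_J,\beta_J)$ in proportion to

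$$
\big(\langle J0\,\tfrac12\tfrac12|j_e\tfrac12\rangle,\;-\langle J1\,\tfrac12\,{-\tfrac12}|j_e\tfrac12\rangle\big).
$$

This vector lies along $(\sqrt{J+1},-\sqrt J)$ for $j_e=J+\frac12$, and along $(\sqrt J,\sqrt{J+1})$ for $j_e=J-\frac12$. Hence $X_k$ and $Y_k$ both belong to $j_e=k-\frac12$.

## B Intermediate results for the NRET

**Multipole projection.** Let $M_{JM}=j_J(qr)Y_{JM}$ and $\vec M_{JJ}^M=j_J(qr)\vec Y_{JJ}^M$, and abbreviate $\vec L_{JM}=\vec\nabla M_{JM}/q$ and $\vec E_{JM}=\vec\nabla\times\vec M_{JJ}^M/q$. The remaining multipole operators are [6]

$$
\begin{gathered}
\Sigma''_{JM}=\vec L_{JM}\cdot\vec\sigma,\qquad\Sigma'_{JM}=-i\vec E_{JM}\cdot\vec\sigma,\qquad\Delta_{JM}=\vec M_{JJ}^M\cdot\vec\nabla/q,\\
\Phi''_{JM}=i\vec L_{JM}\cdot(\vec\sigma\times\vec\nabla)/q,\qquad
\tilde\Phi'_{JM}=\vec E_{JM}\cdot(\vec\sigma\times\vec\nabla)/q+\tfrac12\vec M_{JJ}^M\cdot\vec\sigma,
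\end{gathered} \tag{B.1}
$$

where $\vec\sigma=\vec\sigma_N$. The plane-wave expansions are

$$
e^{-iqz}\,\{1,\ \hat z,\ \vec\epsilon\,\}=\sum_J\sqrt{4\pi(2J+1)}\,(-i)^J\,\big\{M_{J0},\ \ i\vec L_{J0},\ \ \vec M_{JJ}^{-h}+h\vec E_{J,-h}\big\}. \tag{B.2}
$$

We set $\vec v_N=-i\vec\nabla/m_N$ and keep the multipoles allowed by parity and time reversal. In the ground state $\rho_5$ and $V_z$ then vanish, and

$$
\begin{aligned}
\rho&=\sum_{\rm even}\eta_JM_JT_{J0}, &
\Phi_z&=i\xi\sum_{\rm even}\eta_J\Phi''_JT_{J0}, &
\vec\epsilon\cdot\vec\Phi&=ih\xi\sum_{\rm even}\eta_J\tilde\Phi'_JT_{J,-h},\\
S_z&=\sum_{\rm odd}\eta_J\Sigma''_JT_{J0}, &
\vec\epsilon\cdot\vec S&=h\sum_{\rm odd}\eta_J\Sigma'_JT_{J,-h}, &
\vec\epsilon\cdot\vec V&=-\xi\sum_{\rm odd}\eta_J\Delta_JT_{J,-h}.
\end{aligned} \tag{B.3}
$$

Inserting these in Eq. (3.3) and comparing with Eq. (2.4) gives Eqs. (3.4) and (3.5).

**Muon-velocity operators.** Let $\vec u=\vec v_\mu/2$ act on the muon wave function. Applying Eq. (3.2) to the operators $\mathcal O_i^f$ of Ref. [8], with LECs $b_i$, gives the additional terms

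$$
\begin{aligned}
\mathcal A_h^f={}&(ib_2+hb_7)u_z+(ib_5-hb_{12})(\vec u\times\vec\sigma)_z+(b_8+ihb_{13})(u_x\sigma_x+u_y\sigma_y)\\
&+(b_8+ihb_{14}-b_{16})u_z\sigma_z,\\
\mathcal B_h^f={}&(b_7+hb_3)\,\vec u\cdot\vec\epsilon+b_{12}(\vec u\times\vec\epsilon\,)\cdot\vec\sigma-ib_{13}u_z\,\vec\epsilon\cdot\vec\sigma+i(b_{14}+hb_{15})(\vec u\cdot\vec\epsilon\,)\sigma_z .
\end{aligned} \tag{B.4}
$$

Each term is multiplied by $e^{-i\vec q\cdot\vec r}$ and summed over nucleons.

**Coulomb waves.** Let $\vec\sigma_\parallel$ and $\vec\sigma_\perp$ be the parts of $\vec\sigma_L$ along and transverse to $\hat r$. In the Dirac representation, the bilinears needed in Sec. 4.2 are $1/4\pi$ times

$$
\begin{aligned}
\bar e\gamma^0\mu&=u_+, & \bar e\mu&=u_-, & \bar e\,i\gamma_5\mu&=-w\,\vec\sigma_L\cdot\hat r,\\
(\bar e\vec\gamma\mu)_\perp&=-w\,\hat r\times\vec\sigma_L, & \bar e\vec\gamma\gamma_5\mu&=u_+\vec\sigma_\parallel+u_-\vec\sigma_\perp,\\
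\bar e\sigma^{0i}\mu\,\hat r^i&=-w, & \bar e\sigma^{ik}\mu&=\epsilon_{ikl}(u_-\vec\sigma_\parallel+u_+\vec\sigma_\perp)^l .
\end{aligned} \tag{B.5}
$$

The angular averages of $\vec\sigma_\parallel\cdot\vec I$ and $\vec\sigma_\perp\cdot\vec I$ are $\lambda_F/3$ and $2\lambda_F/3$. Contracting with Eq. (4.3) therefore gives the integrand of Eq. (4.4).

For our continuum normalization the golden rule supplies a factor $2E_e^2$. A helicity state is an equal mixture of $\kappa=\pm1$, and by parity Eq. (4.3) reaches only $\kappa=-1$. This supplies a factor $\frac12$ and completes the derivation.

## C Numerical values of form factors

We take $q=110.81$ MeV, so that $\xi=0.1180$. The nucleon form factors are the central values in App. D of the June 2024 version of Ref. [8]. For $(u,d)$ quarks in the proton,

$$
\begin{gathered}
F_1=(1.938,\,0.968),\quad F_2=(1.58,\,-2.15),\quad F_A=(0.818,\,-0.431),\quad F_{P'}=(69,\,-80),\\
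\hat F_{T,0}=(0.777,\,-0.203),\quad \hat F_{T,1}=(-2.8,\,0.9),\quad \hat F_{T,2}=(-0.08,\,0.57).
\end{gathered}
$$

For the strange quark, $F_2=-0.036$, $F_A=-0.044$ and $F_{P'}=-1.5$. Neutron values follow from isospin.

The nuclear multipoles in Table 3, except for $\Delta_1$, are the shell-model fits $\mathcal F$ in Tables V and VII of Ref. [5]. They are evaluated at $q^2b^2/2=0.535$, with $b=1.842$ fm. The conversion to our normalization is $M_0=\mathcal F^M$, $\Phi''_0=\mathcal F^{\Phi''}$, and a factor $2\sqrt{4\pi/n}$ for the spin multipoles.

| $N$ | $M_0$ | $\Phi''_0$ | $\Sigma''_1$ | $\Sigma'_1$ | $\Delta_1$ | $\Sigma''_3$ | $\Sigma'_3$ | $\Sigma''_5$ | $\Sigma'_5$ |
|---|---|---|---|---|---|---|---|---|---|
| $p$ | 7.847 | −1.601 | 0.3105 | 0.2636 | −0.649 | −0.0571 | −0.0603 | 0.0161 | 0.0176 |
| $n$ | 8.359 | −1.809 | 0.0155 | 0.0440 | −0.056 | 0.0004 | 0.0000 | 0.0001 | 0.0001 |

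*Table 3. Ground-state multipoles of $^{27}$Al.*

The operator $\Delta_1$ is proportional to the orbital angular momentum times $j_1(qr)/qr$. In the $sd$ shell it acts only in the $d$ orbit, which gives

$$
\Delta_1^N=-\sqrt{\frac{j+1}{6j}}\,\langle L_N\rangle\,e^{-y}\Big(1-\frac{2y}5\Big),\qquad y=\frac{q^2b^2}4. \tag{C.1}
$$

We fix $\langle L_p\rangle=1.97$ and $\langle L_n\rangle=0.17$ from $j=5/2$, the measured moment $\mu_A=3.6415$ [17], and the spin expectation values $\langle S_p\rangle=0.326$ and $\langle S_n\rangle=0.038$ [5].

We estimate the accuracy of the numbers in Sec. 5 as follows.

- The quadrupole moment $Q\approx14.7\ {\rm fm}^2$ [17] gives $|M_2^p|\approx\sqrt{14}\,q^2Q\,e^{-y}/30\approx0.44$, just under 6% of $M_0^p$. The omitted $k\ge2$ interference terms should therefore be a few percent of the one retained.
- Muon-velocity corrections change the response functions by about 5% [6].
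- Two-body currents reduce the isovector spin matrix elements by 20–30% at $q=0$ [5]. They would reduce the shifts in Eq. (5.4) by up to a similar fraction, and they largely cancel in the axial ratios.
- The tensor ratios are only indicative, because $\hat F_{T,1}$ has an uncertainty of about 70% [8].
- We neglect the distortion of the lepton wave functions by the nuclear magnetic field. Its relative size is of order $\alpha_{\rm em}\mu_A/(m_NR_A)\sim10^{-3}$, where $R_A$ is the nuclear radius.

None of these approximations enters Eq. (2.6).
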